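# Last passage percolation with weights on many scales: the sharp shape function and the critical fluctuations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baslingker, Spivak and Virág determined the diagonal shape function of last passage percolation on $\mathbb Z^q$ up to constant factors. We determine the shape function in every direction up to a factor $1\pm\eta$ and an additive error of the order of a single weight scale. When no scale dominates, it is asymptotic to $\Gamma\cdot(x_1\cdots x_q)^{1/q}$, where $\Gamma$ is an explicit function of their entropy-controlled growth rate. For tails of critical index $q$ we obtain a law of large numbers with a universal constant. For critical power tails we also find the exact order of the fluctuations. In the plane, the passage time fluctuates by $n(\log n)^{-1/4}$ and the geodesic by $n(\log n)^{-1/2}$. This confirms a prediction of Ganguly, Ginsburg and Nam.

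## 1. Introduction

Fix $q\ge2$ and put $p=2q/(q+1)$, so that $1/p=3/4$ in the plane. Let $(X_v)_{v\in\mathbb Z^q}$ be independent copies of a variable $X\ge0$ with law $\nu$. For $x\in\mathbb N^q$, let $L(x)$ be the largest weight of a directed lattice path from $\mathbf 1=(1,\dots,1)$ to $x$. Put
$$L_n=L(n\mathbf 1),\qquad g(x)=\lim_{n\to\infty}\mathbb EL(\lceil nx\rceil)/n\quad (x\in(0,\infty)^q).$$
For any finite measure $\nu$, define
$$\psi(t)=t\,\nu(t,\infty)^{1/q},\qquad J(\nu)=\int_0^\infty\psi(t)^p\,\frac{dt}t,\qquad [\nu]=\sup_t\psi(t).$$
We always have $[\nu]^p\le pJ(\nu)$. We write $J(X)$, $[X]$, and so on, for functionals of the law of $X$.

### 1.1 Previous results

Improving on [CGGK], Martin [M1, M2] proved that $g<\infty$ if $\int\psi\,dt/t<\infty$. Hambly and Martin [HM] found scaling limits for tails heavier than critical.

For the critical planar tail $\mathbb P(X>t)\sim c_0t^{-2}$, Ganguly, Ginsburg and Nam [GGN] proved that $L_n\ge cn(\log n)^{3/4}/\log\log n$ with high probability. They also proved concentration at scale $n$. They predicted that the fluctuations of both $L_n$ and the geodesic are smaller than $n$ by polylogarithmic factors.

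The best previous growth estimates are due to Baslingker, Spivak and Virág. In [BSV1] they proved
$$c\,J(X)^{1/p}\le g(\mathbf 1)\le C\,J(X)^{1/p},\tag{1}$$
and $\mathbb EL_n\asymp n(\log n)^{1/p}$ for critical tails. In [BSV2] they extended (1) to finite $n$ and to greedy lattice animals, again up to constant factors.

### 1.2 New results

For $x\in\mathbb R^q$, let $\bar x$ be the mean of the coordinates, $x^\perp=x-\bar x\mathbf 1$, $|x|=\max_i|x_i|$, and $\|x\|$ the Euclidean norm. Put
$$\tau(x)=(x_1\cdots x_q)^{1/q}\quad(x\ge0),\qquad Q(x)=\frac{\|x^\perp\|^2}{2q\bar x}\quad(\bar x>0).$$
A *polygon* from $0$ to $t\mathbf 1$ is a possibly empty set $\pi=\{v_1,\dots,v_m\}$ with $0<\bar v_1<\dots<\bar v_m<t$. Its increments are $\Delta_i=v_{i+1}-v_i$, where $v_0=0$ and $v_{m+1}=t\mathbf 1$. Put $Q(\pi)=\sum_iQ(\Delta_i)$.

Take a Poisson process of weighted points in $\mathbb R^q$ with intensity $dx\,\nu(dw)$. Let $w(\pi)$ be the total weight of a polygon made of these points. Define
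$$V_\infty(\nu,t)=\mathbb E\sup_\pi\{w(\pi)-Q(\pi)\},\qquad D(\nu)=\lim_{t\to\infty}\frac{V_\infty(\nu,t)}t,\qquad \Gamma(\nu)=(pD(\nu))^{1/p}.$$
The limit is a supremum, by superadditivity. This is the entropy-controlled model of [BSV1]; in their notation $D=2^{p-1}q^{p/2}\mu_{D,q}(\nu,1)$. In particular $\Gamma\asymp J^{1/p}$.

**Theorem 1 (sharp shape function).** For every $\eta>0$ there is $C_\eta$, depending only on $\eta$ and $q$, with the following properties. If $J(X)<\infty$, then for all $x\in(0,\infty)^q$,
$$|g(x)-\Gamma(X)\tau(x)|\le\eta\,\Gamma(X)\tau(x)+C_\eta[X]\,|x|.\tag{2}$$
If $X\le K$, then for all $x\in\mathbb N^q$,
$$|\mathbb EL(x)-\Gamma(X)\tau(x)|\le\eta\,\Gamma(X)\tau(x)+C_\eta\big([X]\,|x|+K\big).\tag{3}$$

Thus along any sequence of laws with $[X]^p/J(X)\to0$, the two-sided bound (1) becomes the asymptotic equality $g(x)\sim\Gamma(X)\tau(x)$. The last term of (2) cannot be omitted, since $X\equiv1$ gives $g(x)=\sum_ix_i$.

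**Theorem 2 (critical law of large numbers).** There is $\kappa_q\in(0,\infty)$, depending only on $q$, such that the following holds. Suppose $\mathbb P(X>t)$ is regularly varying of index $-q$ and $J(X)=\infty$. Let $a_n=\inf\{t:\mathbb P(X>t)\le n^{-q}\}$. Then for every $x\in(0,\infty)^q$,
$$\frac{L(\lceil nx\rceil)}{n\,J(X\wedge a_n)^{1/p}}\longrightarrow\kappa_q\,\tau(x)\quad\text{in }L^1.$$
If $\mathbb P(X>t)\sim c_0t^{-q}$, then almost surely and in $L^1$,
$$\frac{L(\lceil nx\rceil)}{n(\log n)^{(q+1)/(2q)}}\longrightarrow\kappa_q\,(c_0\,x_1\cdots x_q)^{1/q}.$$

Let $W_n$ be the maximum of $\|v^\perp\|$ over all sites on maximizing paths for $L_n$.

**Theorem 3 (critical fluctuations).** Suppose $\mathbb P(X>t)\asymp t^{-q}$ for $t\ge1$, and put
$$b_n=n(\log n)^{-(q-1)/(2q)},\qquad r_n=n(\log n)^{-1/2}.$$
Then, for large $n$ and with constants depending on $q$ and $\nu$,
$$\mathbb E|L_n-\mathbb EL_n|\asymp b_n,\qquad \mathbb EW_n\asymp r_n.$$
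More precisely, for all large $n$ and all $R\ge2$,
$$\mathbb P(L_n>\mathbb EL_n+R^2b_n)\le CR^{-q-1}(\log R)^q,\qquad \mathbb P(W_n>Rr_n)\le CR^{-2},\tag{4}$$
and for every $R\ge2$,
$$\liminf_{n\to\infty}\mathbb P(L_n>\mathbb EL_n+R^2b_n,\ W_n>Rr_n)\ge cR^{-q-1}.\tag{5}$$

So $(L_n-\mathbb EL_n)/b_n$ is tight and all its subsequential limits are nondegenerate. We do not prove convergence in law, and we have no closed form for $\kappa_q$.

### 1.3 Method

In Poisson last passage percolation, the light weights act on the heavier ones as a background reward $\lambda\tau(x)$, which is close to $\lambda\bar x-\lambda Q(x)$. Adding a block $\nu_j$ of heavier weights therefore raises $\lambda$ by about $\lambda^{1-p}D(\nu_j)$. Hence $\lambda^p$ is nearly additive over blocks, which gives Theorems 1 and 2. For Theorem 3 we prove a curvature estimate on the lattice by rearranging sites. Combined with an exponential inequality, it yields a contracting recursion over scales.

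The insertion of one weight level into a polygon, and the estimate in Lemma 5, come from [BSV1]. Lemma 4 is a weighted form of the self-bounding inequality of [BLM]. That inequality is combined with coarse graining in [BSV2], and Lemma 8 is an argument of the same kind, in the tradition of [A]. Leading constants for Gaussian variational problems with a similar $\log^{3/4}$ law were obtained in [OPW, QH, IP]; we do not use those results.

## 2. Tools

In Sections 2–4, the constants $c,C>0$ depend only on $q$ and on any subscripts. A *chain* is a set totally ordered coordinatewise. As the weights are nonnegative, $L(x)$ is the largest weight of a chain in the box $\{v:\mathbf 1\le v\le x\}$. We write $L_Y$ when the weights are copies of $Y$.

The function $\tau$ is superadditive and $Q$ is subadditive. Taylor expansion at $\mathbf 1$ and compactness give, for $0\ne x\ge0$,
$$cQ(x)\le\bar x-\tau(x)\le CQ(x),\qquad \frac{\bar x-\tau(x)}{Q(x)}\to1\ \text{ as }\ \frac{\|x^\perp\|}{\bar x}\to0.\tag{6}$$

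For $\lambda\ge0$ and $x\ge0$, define
$$T^\nu_\lambda(x)=\max_\pi\Big\{w(\pi)+\lambda\sum_i\tau(\Delta_i)\Big\}.$$
Here $\pi$ ranges over chains of Poisson points in $[0,x]$, and the increments run from $0$ to $x$. Thus $T_0^\nu$ is the usual Poisson passage time. Diagonal maps of determinant one show that the law of $T_\lambda^\nu(x)$ depends on $x$ only through $\tau(x)$.

Let $\nu^h$ be the image of $\nu$ under $w\mapsto hw$. We use three facts from [BSV1]: Theorem 4 (with superadditivity), Lemma 6 and Lemma 7 there.

* **(F1)** We have $D(\nu)\asymp J(\nu)$, $\ \mathbb ET_0^\nu(t\mathbf 1)\le CJ(\nu)^{1/p}t$, and $\mathbb EL_n\le CJ(X)^{1/p}n$.
* **(F2)** Multiplying the intensity by $a$, the weights by $h$ and the penalty $Q$ by $d$ multiplies the rate $D$ by $a^{p/q}h^pd^{1-p}$.
* **(F3)** We have $J(\nu)\asymp\sum_{i\in\mathbb Z}2^{ip}\,\nu[2^i,2^{i+1})^{p/q}$.

Sharing the penalty between two point processes gives $D(\nu_1+\nu_2)\le d^{1-p}D(\nu_1)+(1-d)^{1-p}D(\nu_2)$ for $0<d<1$. Optimizing in $d$,
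$$\Gamma(\nu_1)\le\Gamma(\nu_1+\nu_2)\le\Gamma(\nu_1)+\Gamma(\nu_2).\tag{7}$$

Put $\phi_\theta(w)=(e^{\theta w}-1)/\theta$. Note that $\phi_\theta(w)\le w(1+\theta w)$ when $0\le\theta w\le1$.

**Lemma 4.** Let $H=\max_A\{c(A)+\sum_{v\in A}w_v\}$, the maximum being over subsets of a finite set of points. Assume that $c(A)\in[-\infty,\infty)$ is nonincreasing in $A$ and does not depend on the weights, and that $c(\emptyset)$ is finite. Assume the weights are bounded and nonnegative, and that either

(i) the points are fixed and the weights are independent, or

(ii) the weighted points form a Poisson process of finite total intensity.

Let $H^\theta$ be the same maximum with weights $\phi_\theta(w_v)$. Then $\theta^{-1}\log\mathbb Ee^{\theta H}\le\mathbb EH^\theta$ for all $\theta>0$.

*Proof.* By scaling take $\theta=1$. In case (i), as a function of one weight $w$, the maximum is a constant plus $(w-s)_+$ for some $s\in[0,\infty]$. Moreover,
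$$\log\mathbb Ee^{(w-s)_+}\le\mathbb E\big(e^{(w-s)_+}-1\big)\le\mathbb E(e^w-1-s)_+,$$
because $e^w-e^{w-s}\ge s$ when $w\ge s$.

Write $\mathbb E_S$ for integration over the weights in $S$, and $\mathcal E_vF=\log\mathbb E_ve^F$. Let $H_S$ be the maximum with only the weights in $S$ transformed. For $v\notin S$, Hölder's inequality and the last display give
$$\mathcal E_v\mathbb E_SH_S\le\mathbb E_S\mathcal E_vH_S\le\mathbb E_{S\cup\{v\}}H_{S\cup\{v\}}.$$
Applying all the monotone operators $\mathcal E_v$ to $H$ in turn produces $\log\mathbb Ee^H$, so (i) follows by induction.

In case (ii), take independent copies $\Pi_1,\dots,\Pi_N$ of the process, with union $\mathcal U$. Given $\mathcal U$, the process $\Pi_1$ retains each point independently with probability $1/N$. Since $c$ is nonincreasing, discarding a point is equivalent to giving it weight zero. So (i) gives $\mathbb E\log\mathbb E[e^{H(\Pi_1)}\mid\mathcal U]\le\mathbb EH^1$. The conditional expectation equals $\mathbb E[N^{-1}\sum_ie^{H(\Pi_i)}\mid\mathcal U]$. It is at least $e^{c(\emptyset)}$ and tends to $\mathbb Ee^H$ in $L^1$ as $N\to\infty$. ∎

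**Lemma 5.** Let $h,\alpha,t>0$. Summing over polygons from $0$ to $t\mathbf 1$ in a Poisson process of intensity $a$,
$$\mathbb E\sum_\pi h^{|\pi|}e^{-\alpha Q(\pi)}\le\exp\big(C(ah)^{p/q}\alpha^{1-p}t\big).$$
If $\alpha\le1$, the same bound with $a=1$ holds for the sum over polygons in $\mathbb Z^q$.

*Proof.* In the Poisson case, use the Mecke formula to write the expectation as a sum of integrals. In the term with $m$ points, drop the factor of the last increment. For an increment with $\bar\Delta=s$, the Gaussian integral over $\Delta^\perp$ is at most $C(s/\alpha)^{(q-1)/2}$. The same holds for the lattice sum, where $s\ge1/q$ and $\alpha\le1$.

The product of the $m$ values of $s$ is at most $(t/m)^m$. The volume, or number, of sequences $\bar v_1<\dots<\bar v_m$ is at most $(qt)^m/m!$. So the term is at most $(y^m/m!)^{(q+1)/2}$, where $y=C(ah)^{p/q}\alpha^{1-p}t$. The sum over $m$ is at most $e^{(q+1)y/2}$. ∎

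Call two sites *$k$-close* if they differ by at most $k$ in some coordinate. A site $u$ of a chain $\gamma$ is *$k$-crowded* if it is $k$-close to another site $v\in\gamma$ with $X_v\ge X_u$. Two sites of $\gamma$ that are not $k$-crowded cannot be $k$-close.

**Lemma 6.** For integers $k\ge1$, with the maximum over chains in $\{1,\dots,n\}^q$,
$$\mathbb E\max_\gamma\sum_{u\in\gamma\ k\text{-crowded}}X_u\le C[X]\,n\log(2k).$$

*Proof.* Take $[X]=1$, and put $a=\mathbb P(X>t)\le\min(1,t^{-q})$. We use an elementary fact about integer variables $N\ge0$: if $s\ge1$ and $\mathbb P(N\ge m)\le(y/m)^{sm}$ for all $m\ge1$, then $\mathbb EN\le4y$.

Let $N_t$ be the largest size of a chain with all weights above $t$. A chain of size $m\le qn$ is determined by $qm$ nonnegative coordinate increments with sum at most $qn$. So there are at most $(Cn/m)^{qm}$ such chains, and
$$\mathbb EN_t\le Cn\,\mathbb P(X>t)^{1/q}.\tag{8}$$

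Let $N_t'$ be the largest $m$ for which there is a chain $u_1<v_1<\dots<u_m<v_m$ with all weights above $t$ and each pair $u_i,v_i$ $k$-close. Now $m$ of the $2qm$ increments are at most $k$. So there are at most $(Ck)^m(Cn/m)^{(2q-1)m}$ such configurations, and
$$\mathbb EN'_t\le Cn(ka^2)^{1/(2q-1)}\le C\frac nt\Big(\frac kt\Big)^{1/(2q-1)}.$$

Consider the subchain of $\gamma$ formed by the weights above $t$. A crowded site in it is $k$-close to one of its neighbours in this subchain. Hence there are at most $\min(N_t,4N_t')$ such sites. Integrate over $t$, using $N_t$ for $t\le k$ and $N'_t$ for $t>k$. ∎

**Lemma 7.** For $x\in\mathbb N^q$, we have $|\mathbb EL(x)-\mathbb ET_0^\nu(x)|\le C[X]\,|x|$.

*Proof.* Take $[X]=1$ and put $a=\mathbb P(X>t)$. Let $Y_v$ be the largest Poisson weight in the cell $v-[0,1)^q$, or zero if the cell is empty. Its distribution function is $e^{-a}$.

Let $Y'_v$ be independent, with distribution function $(1-a)e^a$. Then $\max(Y_v,Y_v')$ has law $\nu$, and $\mathbb P(Y'_v>t)\le a^2$. Integrating (8) for $Y'$ gives
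$$0\le\mathbb EL_X(x)-\mathbb EL_Y(x)\le\mathbb EL_{Y'}(x)\le C|x|.$$

Delete the $1$-crowded sites of an optimal chain for $Y$. The remaining sites differ in every coordinate, so their Poisson points form a chain. By Lemma 6, $\mathbb EL_Y(x)\le\mathbb ET_0^\nu(x)+C|x|$.

Conversely, take a Poisson chain and keep only its heaviest point in each cell. The weight kept is at most $L_Y(x)$. At most $2N''_t$ discarded points have weight above $t$. Here $N''_t$ is the largest $m$ for which there is a Poisson chain $u_1<v_1<\dots<u_m<v_m$ with weights above $t$ and each pair $u_i,v_i$ in one cell. By the Mecke formula, $\mathbb P(N_t''\ge m)\le a^{2m}(|x|^m/m!)^q$. So $\mathbb EN''_t\le C|x|\min(1,t^{-2})$, which integrates to $C|x|$. ∎

## 3. The Poisson model with a background reward

In this section $\nu$ is finite with bounded support. Put
$$V_\lambda(\nu,t)=\mathbb ET_\lambda^\nu(t\mathbf 1)-\lambda t=\mathbb E\max_\pi\{w(\pi)-\lambda P(\pi)\},\qquad P(\pi)=\sum_i\big(\bar\Delta_i-\tau(\Delta_i)\big).$$
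Deleting a vertex does not increase $P$. Hence $V_\lambda$ is nonnegative, superadditive and nondecreasing in $t$. Let
$$v_\lambda(\nu)=\lim_{t\to\infty}V_\lambda(\nu,t)/t=\sup_tV_\lambda(\nu,t)/t.$$

**Lemma 8.** If $\nu$ is supported in $(0,K]$, then for all $\lambda,t>0$ and $\delta\in(0,1)$,
$$t\,v_\lambda(\nu)\le V_\lambda\big(\nu^{1+\delta},(1+2\delta)t\big)+C_\delta K.$$

*Proof.* Let $\theta=\delta/K$ and $h=\delta\min(t,\sqrt{tK/\lambda})$. Let $\mathcal G$ be a cubic lattice of spacing $h/\sqrt q$ in the hyperplane $\bar x=0$.

A chain from $0$ to $Nt\mathbf 1$, interpolated linearly, meets the hyperplane $\bar x=jt$ at a point $y_j$. Choose $z_j\in\mathcal G$ with $\|z_j-y_j^\perp\|\le h$ and $z_0=0$. Put
$$u_j=z_{j-1}+(j-1-\delta)t\mathbf 1,\qquad u_j'=z_j+(j+\delta)t\mathbf 1.$$
Since $h\le\delta t$, we have $u_j\le y_{j-1}\le y_j\le u'_j$. By (6), the segments $u_jy_{j-1}$ and $y_ju'_j$ have penalty at most $C\lambda h^2/(\delta t)\le CK$.

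Let $H_j(z)$ be the maximum of $w-\lambda P$ over chains from $u_j$ to $u_j'$ that use only Poisson points with $(j-1)t<\bar x<jt$. Then
$$V_\lambda(\nu,Nt)\le\mathbb E\max_z\sum_{j=1}^NH_j(z)+CNK.$$
The maximum is over sequences with $u_j\le u_j'$ for all $j$, which forces $\|z_j-z_{j-1}\|\le Ct$.

For fixed $z$ the $H_j(z)$ are independent. Lemma 4 and (6) give
$$\theta^{-1}\log\mathbb Ee^{\theta H_j(z)}\le V_\lambda\big(\nu^{1+\delta},(1+2\delta)t\big)-c\lambda\|z_j-z_{j-1}\|^2/t.$$
For either value of $h$,
$$\sum_{z\in\mathcal G,\ \|z\|\le Ct}e^{-c\theta\lambda\|z\|^2/t}\le C_\delta.$$
Bound the exponential of the maximum by the sum of the exponentials and apply Jensen's inequality. Then divide by $N$ and let $N\to\infty$. ∎

**Lemma 9 (one block).** For $\eta\in(0,1)$ there is $B_\eta\ge1$, and for each $R\ge1$ there is $A=A(\eta,R)$, such that the following holds. If $\nu$ has mass $a>0$ and support in $[K/R,K]$, and $\lambda\ge AKa^{1/q}$, then for all $t\ge0$,
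$$(1-\eta)D(\nu)\lambda^{1-p}t-B_\eta K\le V_\lambda(\nu,t)\le(1+\eta)D(\nu)\lambda^{1-p}t.$$

It is important below that $B_\eta$ does not depend on $R$.

*Proof.* By scaling weights and space, take $K=a=1$. We claim that, as $\lambda\to\infty$,
$$\lambda^{p-1}v_\lambda(\nu)\to D(\nu)\quad\text{uniformly over probability measures on }(0,1].\tag{9}$$
This suffices, because $D(\nu)\ge cR^{-p}$ for the measures in the lemma. The upper bound follows from $V_\lambda\le tv_\lambda$. The lower bound follows from Lemma 8 applied to $\nu^{1/(1+\delta)}$, with $\delta$ a small multiple of $\eta$.

To prove (9), consider the map $\Phi x=\lambda^{p-1}\bar x\mathbf 1+\lambda^{-1/(q+1)}x^\perp$. It preserves volume, and $\lambda Q(\Phi x)=Q(x)$. Therefore
$$V_\lambda(\nu,\lambda^{p-1}t)=\mathbb E\max_\pi\{w(\pi)-P_\lambda(\pi)\},$$
where $\pi$ ranges over polygons from $0$ to $t\mathbf 1$. Here $P_\lambda(\pi)=\lambda P(\Phi\pi)$ if all increments of $\Phi\pi$ are nonnegative, and $P_\lambda(\pi)=\infty$ otherwise. By (6), $P_\lambda\ge cQ$ and $P_\lambda(\pi)\to Q(\pi)$ for each $\pi$.

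Suppose all weights are at most $2$. Then only polygons in $\mathcal A=\{\pi:cQ(\pi)\le2|\pi|\}$ matter, and
$$|V_\lambda(\nu,\lambda^{p-1}t)-V_\infty(\nu,t)|\le\mathbb E\sum_{\pi\in\mathcal A}\min\big(|P_\lambda(\pi)-Q(\pi)|,2|\pi|\big).$$
The right side does not depend on $\nu$. It tends to zero by dominated convergence, since $\sum_{\pi\in\mathcal A}|\pi|\le\sum_\pi e^{3|\pi|-cQ(\pi)}$ is integrable by Lemma 5. With Lemma 8 we obtain, for fixed $t,\delta$ and uniformly in $\nu$,
$$V_\infty(\nu,t)-o(1)\le t\lambda^{p-1}v_\lambda(\nu)\le V_\infty\big(\nu^{1+\delta},(1+2\delta)t\big)+C_\delta+o(1).\tag{10}$$

The first term on the right is at most $(1+\delta)^p(1+2\delta)tD(\nu)$, and $D(\nu)\le C$. Taking $\delta$ small and then $t$ large gives the upper half of (9).

For each fixed $\nu$, the left inequality of (10) gives $\liminf_\lambda\lambda^{p-1}v_\lambda(\nu)\ge D(\nu)$. The right inequality then gives
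$$tD(\nu)\le V_\infty\big(\nu^{1+\delta},(1+2\delta)t\big)+C_\delta.$$
Applied to $\nu^{1/(1+\delta)}$, this shows that $V_\infty(\nu,t)/t\to D(\nu)$ uniformly in $\nu$. The left inequality of (10) now gives the lower half of (9). ∎

**Proposition 10 (separated blocks).** Let $\eta>0$ be small in terms of $q$, let $M\ge\max(4/\eta^2,2B_\eta/\eta)$, and let $R\ge1$. There is $A=A(\eta,R)$ such that the following holds. Suppose $\nu=\sum_{j=1}^N\nu_j$, where $\nu_j$ is supported in $[K_j/R,K_j]$ and $K_{j+1}/R\ge MK_j$. Put $\Sigma=\sum_jD(\nu_j)$. Then
$$|D(\nu)-\Sigma|\le C\eta\Sigma,\tag{11}$$
$$|\mathbb ET_0^\nu(t\mathbf 1)-\Gamma(\nu)t|\le\big(C\eta\Gamma(\nu)+A[\nu]\big)t+2B_\eta K_N.\tag{12}$$

*Proof.* Discard empty blocks, and let $a_j$ be the mass of $\nu_j$. Then $K_ja_j^{1/q}\le R[\nu]$, and
$$c\,a_j^{p/q}(K_j/R)^p\le D(\nu_j)\le C(R[\nu])^p.\tag{13}$$
Fix $\lambda\ge A[\nu]$. We take $A$ large enough for each use of Lemma 9 below, and so that $D(\nu_j)\le\eta\lambda^p$. We will prove
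$$\big(\lambda^p+(1-C\eta)p\Sigma\big)^{1/p}t-2B_\eta K_N\le\mathbb ET_\lambda^\nu(t\mathbf 1)\le\big(\lambda^p+(1+C\eta)p\Sigma\big)^{1/p}t.\tag{14}$$

This implies the proposition. Letting $t\to\infty$ gives $|(\lambda+v_\lambda(\nu))^p-\lambda^p-p\Sigma|\le C\eta\Sigma$. Letting $\lambda\to\infty$, and applying Lemma 9 to $\nu$ as a single block, gives (11). Then (12) follows from (14) with $\lambda=A[\nu]$, since $T_0^\nu(t\mathbf 1)\le T_\lambda^\nu(t\mathbf 1)\le T_0^\nu(t\mathbf 1)+\lambda t$.

*Lower bound in (14).* Put $K_0=0$, $\lambda_0=\lambda$ and $\lambda_j=\lambda_{j-1}+(1-\eta)^{1+p}D(\nu_j)\lambda_{j-1}^{1-p}$. We claim that for all $x\ge0$,
$$\mathbb ET_\lambda^{\nu_1+\dots+\nu_j}(x)\ge\lambda_j\tau(x)-2B_\eta K_j.$$
This is trivial for $j=0$. For the induction step, condition on the points of block $j$. Choose a chain $\pi$ of these points maximizing $(1-\eta)w(\pi)+\lambda_{j-1}\sum_i\tau(\Delta_i)$, and fill its gaps optimally with lower blocks. The conditional expectation of the resulting value is at least
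$$w(\pi)+\lambda_{j-1}\sum_i\tau(\Delta_i)-2B_\eta K_{j-1}(|\pi|+1).$$
Since $2B_\eta K_{j-1}\le\eta K_j/R$, the subtracted term is at most $\eta w(\pi)+\eta K_j$. Lemma 9 for $\nu_j^{1-\eta}$ now proves the claim. By convexity, $\lambda_j^p\ge\lambda_{j-1}^p+p(1-\eta)^{1+p}D(\nu_j)$. Summing over $j$ gives the lower bound.

*Upper bound in (14).* Lemma 4 will inflate the lower blocks slightly at each step. To allow for this, define for $i\le j$
$$h_{i,j}=\prod_{l=j+1}^N(1+\eta2^{i-l})\le e^\eta,\qquad \rho_j=\sum_{i\le j}\nu_i^{h_{i,j}}.$$
Thus $\rho_0=0$ and $\rho_N=\nu$. Now put $\lambda_0=\lambda$ and $\lambda_j=\lambda_{j-1}+(1+C_1\eta)D(\nu_j)\lambda_{j-1}^{1-p}$, with $C_1=C_1(q)$ large. We claim that $\mathbb ET_\lambda^{\rho_j}(x)\le\lambda_j\tau(x)$ for all $x\ge0$. This is trivial for $j=0$.

For the induction step write $\rho_j=\rho'+\sigma$, where $\sigma=\nu_j^{h_{j,j}}$, and put $\theta=R/(\eta K_j)$. A weight $w$ of $\rho'$ from block $i<j$ satisfies $\theta w\le2M^{i-j}/\eta\le\eta2^{i-j}$. Hence $\phi_\theta(w)\le w\,h_{i,j-1}/h_{i,j}$. By Lemma 4 and the induction hypothesis,
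$$\theta^{-1}\log\mathbb E\exp\big(\theta T_\lambda^{\rho'}(x)\big)\le\mathbb ET_\lambda^{\rho_{j-1}}(x)\le\lambda_{j-1}\tau(x).$$

Decompose a chain according to its subchain $\pi$ of $\sigma$-points. Given the $\sigma$-points, the optimal contributions of $\rho'$ in the gaps of a fixed $\pi$ are independent. Conditional Jensen gives
$$\mathbb ET_\lambda^{\rho_j}(t\mathbf 1)\le\lambda_{j-1}t+\theta^{-1}\mathbb E\log\sum_\pi e^{\theta(w(\pi)-\lambda_{j-1}P(\pi))}.$$
Split off a fraction $\eta$ of the penalty, and bound the rest of the exponent by its maximum. The last term is then at most
$$V_{(1-\eta)\lambda_{j-1}}(\sigma,t)+\theta^{-1}\log\mathbb E\sum_\pi e^{-\theta\eta\lambda_{j-1}P(\pi)}.$$
By Lemma 9, the first summand is at most $(1+C\eta)D(\nu_j)\lambda_{j-1}^{1-p}t$. By (6), Lemma 5 and (13), the second is at most
$$C\eta\,a_j^{p/q}(K_j/R)^p\lambda_{j-1}^{1-p}t\le C\eta D(\nu_j)\lambda_{j-1}^{1-p}t.$$
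This proves the claim. Finally $\lambda_j/\lambda_{j-1}\le1+C\eta$, so
$$\lambda_j^p-\lambda_{j-1}^p\le p\lambda_j^{p-1}(\lambda_j-\lambda_{j-1})\le(1+C\eta)pD(\nu_j).$$
Summing over $j$ gives the upper bound. ∎

## 4. Proofs of Theorems 1 and 2

Given a small $\eta$, fix a power of two $M$ as in Proposition 10. Put $m=\lceil\eta^{-p}\rceil$ and $R=M^{m-1}$.

*Proof of Theorem 1.* We may assume $[X]>0$. First let $X\le K$. Sort the intervals $[M^{l-1},M^l)$ by the residue of $l$ modulo $m$. One class carries at most a fraction $1/m$ of the sum in (F3). Let $\nu''$ be the restriction of $\nu$ to the union of this class and $[0,[X]]$, and let $\nu'=\nu-\nu''$.

The restriction of $\nu$ to $[0,[X]]$ has mass at most one, so its $J$-value is at most $[X]^p$. By (F1), (F3) and (7),
$$\Gamma(\nu'')\le C\eta\Gamma(\nu)+C[X].$$
Removing $\nu''$ lowers $\Gamma$ by at most $\Gamma(\nu'')$. It lowers $\mathbb ET_0(t\mathbf 1)$ by at most $\mathbb ET_0^{\nu''}(t\mathbf 1)\le C\Gamma(\nu'')t$. The measure $\nu'$ satisfies the hypotheses of Proposition 10 with $K_N\le RK$. Thus (12) gives
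$$|\mathbb ET_0^\nu(t\mathbf 1)-\Gamma(\nu)t|\le\big(C\eta\Gamma(\nu)+C_\eta[X]\big)t+C_\eta K.$$
Take $t=\tau(x)$, apply Lemma 7, and rename $\eta$. This proves (3), and hence (2) for bounded $X$.

For general $X$ with $J(X)<\infty$, monotone convergence gives $\Gamma(X\wedge K)\uparrow\Gamma(X)$. By (F1) and dominated convergence,
$$0\le g_X(x)-g_{X\wedge K}(x)\le CJ\big((X-K)_+\big)^{1/p}|x|\to0.$$
This proves (2). ∎

*Proof of Theorem 2.* The function $\psi$ is slowly varying, and $J_K:=J(X\wedge K)=\int_0^K\psi^p\,dt/t$ tends to infinity. Karamata's theorem [BGT, §1.5] gives $\psi(K)^p=o(J_K)$. It follows that $[X\wedge K]^p=o(J_K)$.

*Step 1: $\Gamma(X\wedge K)/J_K^{1/p}$ has a limit that does not depend on $\nu$.* Let $K_i=M^{mi}$ for $i\ge1$, and let $\nu_i$ be the restriction of $\nu$ to $[K_i/R,K_i)$. Divide its weights by $K_i$ and its mass by $\mathbb P(X>K_i)$. The resulting measures converge weakly to
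$$\omega(dw)=qw^{-q-1}\mathbf 1_{[1/R,1]}(w)\,dw.$$
Their masses converge, and their normalized quantile functions converge uniformly. Monotonicity of $D$ and (F2) therefore give $D(\nu_i)\sim D(\omega)\psi(K_i)^p$. By slow variation,
$$\sum_{K_i\le K}D(\nu_i)\sim\frac{D(\omega)}{m\log M}\,J_K.$$

The rest of the law of $X\wedge K$ consists of the gaps between blocks, a fixed initial part, and boundedly many dyadic scales near $K$. By (F3), its $J$-value is at most $(C/m+o(1))J_K$.

Put $\kappa=(pD(\omega)/(m\log M))^{1/p}$, which depends only on $\eta$ and $q$. By (7) and (11), all limit points of $\Gamma(X\wedge K)/J_K^{1/p}$ lie in $[(1-C\eta)\kappa,\,(1+C\eta)\kappa+C\eta]$. By (F1) they also lie in $[c,C]$. Letting $\eta\to0$ shows that the limit exists and is universal. Call it $\kappa_q$.

*Step 2: convergence in $L^1$.* From here on, implied constants may depend on $x$ and $\nu$. Take $K=a_n$. Since $n^q\mathbb P(X>K)\to1$, we have $K\sim n\psi(K)=o(nJ_K^{1/p})$.

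Put $L'=L_{X\wedge K}(\lceil nx\rceil)$. By Karamata's theorem,
$$0\le\mathbb E\big[L(\lceil nx\rceil)-L'\big]\le O(n^q)\,\mathbb E(X-K)_+=O(K).$$
By (3) and Step 1, $\mathbb EL'\sim\kappa_q\tau(x)\,nJ_K^{1/p}$. Lemma 4 with $\theta=\eta/K$ gives $\mathbb Ee^{\theta(L'-(1+\eta)\mathbb EL')}\le1$. Hence $\mathbb E|L'-\mathbb EL'|\le2\eta\,\mathbb EL'+2K/\eta$. As $\eta$ is arbitrary, the first assertion follows.

*Step 3: power tails.* If $\mathbb P(X>t)\sim c_0t^{-q}$, then $J_{a_n}\sim c_0^{p/q}\log n$, which identifies the limit. It remains to prove almost sure convergence.

Setting a weight to zero lowers the passage time by at most that weight. It has no effect if the site is off a fixed optimal path. So the Efron–Stein inequality and (8) give
$$\operatorname{Var}L_{X\wedge n}(\lceil nx\rceil)\le\mathbb EL_{(X\wedge n)^2}(\lceil nx\rceil)=O(n^2).$$
Fix $s\in(p,2)$, and let $Z=\sum_v(X_v-n)_+$, summed over the box. By independence, $\mathbb EZ^s\le\sum_v\mathbb E(X_v-n)_+^s+(\mathbb EZ)^s=O(n^s)$.

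Thus the centred $s$-th absolute moment of $L(\lceil nx\rceil)$ is $O(n^s)$. Since $s/p>1$, Borel–Cantelli gives almost sure convergence along $n=\lfloor(1+\delta)^k\rfloor$ for each $\delta>0$. Monotonicity in $n$ completes the proof. ∎

## 5. Curvature and exponential moments on the lattice

The next lemma is a lattice substitute for invariance under volume-preserving diagonal maps.

**Lemma 11 (rearrangement).** Let $k\ge2$ and $m_i,k_i\ge1$ be integers with $\prod_ik_i\ge k^q$. Suppose $x,y\in\mathbb N^q$ satisfy $x_i\le(m_i-1)k$ and $y_i\ge m_ik_i$. Then
$$\mathbb EL(x)\le\mathbb EL(y)+C[X]\,\delta\,|x|\log k,\qquad\text{where }\delta=\sum_i(1-k_i/k)_+.$$

*Proof.* Let $E=\{0,\dots,k-1\}^q$ and $E'=\prod_i\{0,\dots,k_i-1\}$. Fix an injection $\iota:E\to E'$ that is the identity on $E\cap E'$. Let $U$ be uniform on $E$ and independent of the weights.

For $\mathbf 1\le v\le x$, write $v-\mathbf 1+U=kz+u$ with $z\in\mathbb Z^q$ and $u\in E$. Send $v$ to $\mathbf 1+(k_iz_i)_i+\iota(u)$. This is an injection into the box of $y$. Transport the weights, and give the unused sites fresh independent weights. The new environment is i.i.d.

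Call $v$ *moved* if $u\notin E'$. This has probability at most $\delta$. The injection preserves the order of two comparable sites if neither is moved. It also does so if they are not $k$-close, since their vectors $z$ then differ in every coordinate.

Take an optimal chain for $L(x)$, chosen independently of $U$. Call its sites that are not $2k$-crowded *leaders*. Delete every non-leader that is moved or is $k$-close to a moved leader. In any remaining pair, either neither site is moved or the two are not $k$-close. So the image of the remaining sites is a chain.

Leaders are pairwise not $2k$-close, so a site is $k$-close to at most $q$ of them. Each non-leader is therefore deleted with probability at most $(q+1)\delta$. Lemma 6 bounds the expected loss. ∎

From now on assume $\mathbb P(X>t)\asymp t^{-q}$ for $t\geq 1$. Constants may depend on $\nu$, and $n$ is large. Put
$$\ell=\log n,\qquad\Lambda=\ell^{1/p},\qquad\beta=\Lambda^{1-p}=\Lambda/\ell,\qquad b=b_n=\beta n,\qquad r=r_n.$$
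Then $\Lambda r^2/n=b$, $\ nr^{q-1}=b^q$, and $\beta\Lambda=\ell^{1/q}$.

Call a function $Y$ of $X$ *admissible* if $X\wedge n^{1/4}\le Y\le2X$. Put $f_Y(s)=\mathbb EL_Y(\lfloor s\rfloor\mathbf 1)$, with $f_Y(s)=0$ for $s<1$. This function is nondecreasing and superadditive. For admissible $Y$ and $0\le s\le s'\le2n$,
$$c\Lambda s-Cn^{1/4}\le f_Y(s)\le C\Lambda s,\qquad f_Y(s')-f_Y(s)\le C\Lambda(s'-s+1).\tag{15}$$
The lower bound is (3) for $X\wedge n^{1/4}$. The upper bound follows from (F1) for $X\wedge n$, together with $s^q\,\mathbb E(X-n)_+\le Cs$. For the last bound, take $s,s'$ to be integers and keep $s$ uniformly chosen values out of $s'$ in each coordinate. This gives $f_Y(s)\ge(s/s')^qf_Y(s')$, and the upper bound on $f_Y(s')$ finishes the argument.

**Lemma 12 (curvature).**

(a) For admissible $Y$ and $0\ne x\in\{0,\dots,n+2\}^q$,
$$\mathbb EL_Y(x+\mathbf 1)\le f_Y(\bar x)-c\Lambda Q(x)+C\beta\bar x+Cn^{1/4}.$$

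(b) Let $R\ge1$ and $n\ge n_0(R)$. If $x\in\mathbb N^q$, $\ n/4\le\bar x\le n$ and $\|x^\perp\|\le2Rr$, then $\mathbb EL(x)\ge f_X(\bar x)-CR^2b$.

*Proof.* Take $k=\lceil\ell\rceil$.

(a) Let $m_i=\lceil(x_i+1)/k\rceil+1$, so that $x_i+1\le km_i\le x_i+2k$. Let $t=k\tau(m)$ and $k_i=\lceil t/m_i\rceil$. Then $\prod_ik_i\ge k^q$ and $m_ik_i\le t+|m|$. Also $\delta\le q(\max_im_i-\min_im_i)/|m|$. Lemma 11 gives
$$\mathbb EL_Y(x+\mathbf 1)\le f_Y(t+|m|)+C(\|x^\perp\|+k)\log k.$$
Expanding the product and using Young's inequality,
$$t\le\tau(x+2k\mathbf 1)\le\tau(x)+Ck^{1/q}(\bar x+k)^{1-1/q}\le\tau(x)+C\bar x/k+Ck^q.$$
Since $|m|\le C\bar x/k+2$ and $\Lambda/k\le\beta$, (15) yields
$$\mathbb EL_Y(x+\mathbf 1)\le f_Y(\tau(x))+C\beta\bar x+C\|x^\perp\|\log k+n^{1/4}.$$
By superadditivity, (6) and (15),
$$f_Y(\tau(x))\le f_Y(\bar x)-f_Y(\bar x-\tau(x))\le f_Y(\bar x)-c\Lambda Q(x)+Cn^{1/4}.$$
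Finally, $\|x^\perp\|\log k\le\beta\bar x+CQ(x)(\log k)^2/\beta$. Since $\beta\Lambda=\ell^{1/q}$, we have $(\log k)^2/\beta=o(\Lambda)$. So the last term is absorbed by $-c\Lambda Q(x)$.

(b) Write $\tau=\tau(x)$. By (6), $\bar x\ge\tau\ge\bar x-CR^2n/\ell$. Take all $m_i$ equal to $m_0=\lfloor\tau/(k+2)\rfloor$, and let $k_i=\lfloor x_i/m_0\rfloor$. Since $x_i\ge\tau/2$, we have $k_i\ge kx_i/\tau$. Hence $\prod_ik_i\ge k^q$ and $\delta\le CRr/n$.

Lemma 11, from the cube of side $(m_0-1)k$ to the box of $x$, gives
$$\mathbb EL(x)\ge f_X((m_0-1)k)-CRr\log k.$$
Now use $(m_0-1)k\ge\bar x-CR^2n/\ell$, (15), and $r\log k=o(b)$. ∎

For sites $u<v$ (meaning $u\le v$ and $u\neq v$), let $G_Y(u,v)$ be the largest $Y$-weight of a chain in $\{z:u\le z\le v\}\setminus\{u,v\}$. Write $f=f_X$.

**Lemma 13.** For $K\ge\sqrt n$ and $0\le u<v\le(n+1)\mathbf 1$,
$$K\log\mathbb E\exp\big(G_{X\wedge K}(u,v)/K\big)\le F(v-u),$$
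where $F(x)=f(\bar x)-c\Lambda Q(x)+C\beta\bar x+Cn^{1/4}$.

*Proof.* For $K\ge n^{1/4}$, put $X_K=X\wedge K$ and $X_K^+=X_K+X_K^2/K$. Both are admissible. By Lemma 4, the left side is at most $\mathbb EL_{X_K^+}(v-u+\mathbf 1)$. By Lemma 12(a), it therefore suffices to prove, for each integer $1\le s\le n+1$, that
$$S(K):=f_{X_K^+}(s)-f_{X_K}(s)\le C\beta s+Cn^{1/4}\qquad(K\ge\sqrt n).\tag{16}$$
We will show that
$$S(10K)\le\tfrac12S(K)+C\beta s+Cn^{1/4}\qquad(K\ge n^{1/4}).\tag{17}$$
This implies (16). Indeed $S(K)\le C\Lambda s$ for all $K\ge n^{1/4}$, and for $K\ge\sqrt n$ we can iterate (17) at least $c\log n$ times.

To prove (17), put
$$\theta=\frac1{10K},\qquad Y=X_K+\theta X_K^2,\qquad Z=\tfrac12(X_K+X_K^+)=X_K+5\theta X_K^2.$$
Then $Z$ is admissible and $\phi_\theta(Y)\le Z$. Also $X_{10K}^+=Y$ when $X\le K$, and $X_{10K}^+\le2/\theta$ always.

Let $\pi=\{v_1<\dots<v_m\}$ be the set of sites with $X_v>K$ on an optimal path for the weights $X_{10K}^+$. With $v_0=0$ and $v_{m+1}=(s+1)\mathbf 1$,
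$$L_{X_{10K}^+}(s\mathbf 1)\le2m/\theta+\sum_{i=0}^mG_Y(v_i,v_{i+1}).$$
For a fixed chain $\pi$, the weights $X_{v_i}$ and the variables $G_Y(v_i,v_{i+1})$ are all independent. Sum over $\pi$, applying Lemma 4 and then Lemma 12(a) for $Z$ in each gap. Superadditivity of $f_Z$ and $\theta n^{1/4}\le1$ give
$$\mathbb E\exp\big(\theta L_{X^+_{10K}}(s\mathbf 1)\big)\le e^{\theta(f_Z(s+1)+C\beta s+Cn^{1/4})}\sum_\pi(CK^{-q})^{|\pi|}e^{-c\theta\Lambda Q(\pi)}.$$
By Lemma 5, $\theta^{-1}$ times the logarithm of the last sum is at most
$$CK\cdot K^{-p}(\Lambda/K)^{1-p}s=C\beta s.$$
Jensen's inequality and (15) now give $f_{X_{10K}^+}(s)\le f_Z(s)+C\beta s+Cn^{1/4}$.

The passage time is convex in the weights, so $f_Z(s)\le f_{X_K}(s)+S(K)/2$. Since $f_{X_K}\le f_{X_{10K}}$, (17) follows. ∎

## 6. Proof of Theorem 3

**Step 1: a bound for all paths in a tube.** Let $\delta>0$ be a small constant, chosen in Step 2. Take $R\ge R_0(\delta)\geq 3$, with $R_0$ so large that $K_0:=\delta R^2b/\log R\ge b$. The tube
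$$\mathcal T_R=\{v\in\{1,\dots,n\}^q:\|v^\perp\|\le2Rr\}$$
has at most $CR^{q-1}b^q$ sites.

Put $K_j=2^{-j}K_0$, and let $N$ be the last index with $K_N\ge\sqrt n$. For $j\le N$, let $\mathcal P_j$ consist of the corners $0$ and $(n+1)\mathbf 1$ and the sites of $\mathcal T_R$ with weight above $K_j$. Let $\mathcal P_{N+1}$ consist of the two corners and all of $\mathcal T_R$. Since $K_0\ge b$ and $2^N\ge n^{1/3}$,
$$\mathbb E|\mathcal P_{j+1}|^2\le C(2^jR)^{6q}\qquad(0\le j\le N).$$

Let $\Omega_R$ be the event that $\mathcal P_0$ contains only the corners and that
$$G_{X\wedge K_j}(u,v)\le F(v-u)+8q(j+\log R)K_j$$
for all $0\le j\le N$ and all $u<v$ in $\mathcal P_{j+1}$. The variable $G_{X\wedge K_j}(u,v)$ is independent of $X_u$ and $X_v$. So Lemma 13 and a union bound give
$$\mathbb P(\Omega_R^c)\le CR^{q-1}(b/K_0)^q+C\sum_{j\ge0}(2^jR)^{6q}(e^jR)^{-8q}\le C_\delta R^{-q-1}(\log R)^q.\tag{18}$$

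Suppose $\Omega_R$ holds. Let $\gamma\subset\mathcal T_R$ be a path from $\mathbf 1$ to $n\mathbf 1$, with weight $w(\gamma)$, and let $z\in\gamma$. Let $u_j$ be the last point of $\mathcal P_j\cap(\{0\}\cup\gamma)$ that is at most $z$. Then $0=u_0\le u_1\le\dots\le u_{N+1}=z$.

The sites of $\gamma$ after $u_j$, up to and including $u_{j+1}$, have weights at most $K_j$. If $u_j\ne u_{j+1}$, their total weight is therefore at most $G_{X\wedge K_j}(u_j,u_{j+1})+K_j$. Sum over $j$, using superadditivity of $f$, subadditivity of $Q$, and $n^{1/4}\le K_j$. The weight of $\gamma$ up to $z$ is at most
$$f(\bar z)-c\Lambda Q(z)+CK_0\log R.$$
The same argument applies to the part of $\gamma$ from $z$ on. Using (15) and $\Lambda r^2/n=b$, we conclude that for every $z\in\gamma$,
$$w(\gamma)\le f(\bar z)+f(n-\bar z)-c_2\,b\,\|z^\perp\|^2/r^2+C_2\,\delta R^2b.\tag{19}$$
The constants $c_2,C_2$ do not depend on $\delta$ or $R$.

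**Step 2: upper bounds.** Fix $\delta$ with $C_2\delta\le\min(c_2,1)/2$. Recall that $f(\bar z)+f(n-\bar z)\le f(n)=\mathbb EL_n$.

Consider the event $\bigcap_{i\ge0}\Omega_{2^iR}$. By (18), its complement has probability at most $CR^{-q-1}(\log R)^q$. On this event, (19) has two consequences.

* Every path in $\mathcal T_R$ has weight at most $f(n)+R^2b$.
* Every path with $\max_{z\in\gamma}\|z^\perp\|>Rr$ has weight at most $f(n)-c_2R^2b/2$. To see this, choose $i$ so that the maximum lies in $(2^iRr,2^{i+1}Rr]$, and apply (19) with $2^iR$ at the farthest site.

Together these give the first bound in (4); the range $2\le R\le R_0$ is covered by enlarging $C$. Since $q+1>2$, integration yields
$$\mathbb E|L_n-\mathbb EL_n|=2\,\mathbb E(L_n-\mathbb EL_n)_+\le Cb.\tag{20}$$
On the same event, $W_n>Rr$ forces $L_n\le f(n)-c_2R^2b/2$. By (20) this has probability at most $CR^{-2}$. This proves the second bound in (4), and hence $\mathbb EW_n\le Cr$.

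**Step 3: the mean is nearly additive.** Take $R$ to be a large constant. By (18), (4) and (20), with positive probability $\Omega_R$ holds, $W_n\le Rr$, and $L_n\ge f(n)-R^2b$. An optimal path visits every level $\bar z=s$ with $s\in q^{-1}\mathbb Z\cap[1,n]$. So (19) gives the deterministic inequality
$$f(s)+f(n-s)\ge f(n)-Cb\qquad(s\in q^{-1}\mathbb Z\cap[1,n]).\tag{21}$$

**Step 4: lower bounds.** Fix $R\ge2$ and let $n\ge n_0(R)$. The set
$$\mathcal Z=\{z\in\mathbb Z^q:\ n/3\le\bar z\le2n/3,\ \ Rr<\|z^\perp\|\le2Rr\}$$
lies in the box and has $\asymp R^{q-1}b^q$ sites.

For $z\in\mathcal Z$, set the weight at $z$ to zero. Let $L^z$ be the resulting passage time, and let $U_z$ be the resulting largest weight of a path through $z$. Then $U_z\le L^z\le L_n$. By Lemma 12(b) and (21),
$$\mathbb EU_z=\mathbb EL(z)+\mathbb EL((n+1)\mathbf 1-z)-2\,\mathbb EX\ge f(n)-CR^2b.$$
With (20), this shows that $\mathbb E(f(n)-U_z)_+$ and $\mathbb E(L^z-f(n))_+$ are both at most $CR^2b$. So for a large constant $C_3$, the event
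$$B_z=\{U_z\ge f(n)-C_3R^2b,\ \ L^z\le f(n)+C_3R^2b\}$$
has probability at least $1/2$. It is independent of $A_z=\{X_z>(2C_3+1)R^2b\}$.

On $A_z\cap B_z$,
$$L_n\ge U_z+X_z>f(n)+(C_3+1)R^2b>L^z.$$
Hence $L_n>\mathbb EL_n+R^2b$. Moreover every optimal path passes through $z$, so $W_n>Rr$.

Let $\xi=\sum_{z\in\mathcal Z}\mathbf 1_{A_z\cap B_z}$ and $\mu=\sum_{z\in\mathcal Z}\mathbb P(A_z)\asymp R^{-q-1}$. Then $\mathbb E\xi\ge\mu/2$. Since the $A_z$ are independent, $\mathbb E\xi^2\le\mu+\mu^2$. Therefore
$$\mathbb P(\xi>0)\ge\frac{(\mathbb E\xi)^2}{\mathbb E\xi^2}\ge cR^{-q-1}.$$
This proves (5). Taking $R=2$ gives $\mathbb E|L_n-\mathbb EL_n|\ge cb$ and $\mathbb EW_n\ge cr$. ∎
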